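# A Short Optimality Proof for Greedy Cognitive Access under a Primary ARQ Process via Commuting Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of a theorem of Michelusi, Popovski, Simeone, Levorato and Zorzi on spectrum access by a Secondary User (SU) that cancels the interference of a Primary User (PU) running Type-I Hybrid ARQ. The theorem states that a greedy algorithm, which activates states one at a time according to their access efficiency, maximizes the SU throughput under constraints on PU throughput and SU power. The proof rests on the fact that, within an ARQ cycle, the transition operators of the actions "idle" and "transmit" commute. This yields a single identity showing that the marginal access cost is nonnegative in every state. A Lagrange multiplier certifying optimality is then read off the run of the algorithm.

**Index Terms:** Cognitive radios, ARQ, interference cancellation, constrained Markov decision processes, greedy algorithms.

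## I. Introduction

In an underlay cognitive radio network, a Secondary User (SU) may share the channel of a Primary User (PU) as long as the harm to the PU stays bounded. Retransmissions by the PU create an opportunity for the SU. Once the SU receiver has decoded a PU message, it can remove that message from later slots (*Forward Interference Cancellation*, FIC) and from earlier slots that it has stored (*Backward Interference Cancellation*, BIC). Michelusi *et al.* [1] formulated the resulting access problem as a constrained Markov Decision Process (MDP). Their main result [1, Theorem 1] is that a greedy algorithm solves it.

The proof in [1, Apps. A–C] has three parts. Three backward inductions show that the access rate increases with each access probability. The algorithm is then identified with a walk along the boundary of the performance region of a perturbed MDP, using a structure theorem for constrained MDPs [2]. Finally, a comparison with a run started from the idle policy, which takes two more lemmas and a fourth recursion, justifies the initialization.

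We prove the same theorem more directly. The three inductions are replaced by one identity, obtained by commuting two operators. The boundary walk is replaced by a sign condition that each greedy step preserves. The initialization is justified by the observation that the multiplier cannot exceed the interference-free throughput of one access. The only outside facts used are the renewal-reward theorem and the existence of a stationary distribution.

The closest general theory is that of restless bandit indices [3]. Apart from its initialization, the algorithm of [1] is the adaptive-greedy algorithm of Niño-Mora [4], [5], whose analysis assumes positive marginal work and a monotone index sequence. We borrow the marginal quantities and the idea of lowering a price from that work. Lemma 2(a) is the standard performance difference formula, and Lemma 2(b) is a known pivoting property; see Gast, Gaujal and Khun [6, Lemma 2]. Both are proved here. These general results leave two model-specific points open, namely the sign of the marginal work and the initialization. Those are the points on which most of the computation in [1] is spent, and on which the present argument is new to our knowledge.

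Exchanging consecutive actions is a classical technique in stochastic control (see, *e.g.*, [7]), and commuting transitions are studied for other purposes in [8]. Our identity (7) plays the role of the recursions in the proof of [1, Lemma 5] and explains their form. Other related works treat access without cancellation across slots [9], several SUs [10], and SU retransmissions with chain decoding [11], [12].

Sec. II describes the model and Sec. III the optimization problem. Sec. IV states the algorithm and the theorem, and Sec. V concludes. The proof of the theorem occupies Apps. A–C.

## II. System Model

We use the model of [1]. Time is slotted, and fading is independent across slots and links. In each slot the SU chooses an action $a=0$ (idle) or $a=1$ (transmit). The PU transmission then fails with probability $q_a$, where $q_0\le q_1$. The PU repeats a message until it succeeds or has made $D\ge1$ attempts. The slots spent on one PU message form a *cycle*.

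### A. Operation of the SU

While the SU receiver does not know the current PU message, it decodes that message with probability $d_a$ in each slot, where $d_1\le d_0$. An SU transmission in such a slot has rate $R_{\mathrm U}$ and delivers $T_{\mathrm U}$ bits immediately, on average. With probability $p$, neither message is decoded, but the SU packet would be decodable without the PU interference. The signal is then buffered.

When the PU message is decoded, each buffered signal yields $R_{\mathrm U}$ bits by BIC. For the rest of the cycle, each SU transmission yields $T_{\mathrm K}$ bits on average by FIC. Signals still buffered at the end of the cycle are lost.

The quantity $T_{\mathrm U}+pR_{\mathrm U}$ is the interference-free throughput at rate $R_{\mathrm U}$. The rate used with FIC is chosen to maximize the interference-free throughput, so

$$
T_{\mathrm U}+pR_{\mathrm U}\le T_{\mathrm K}. \tag{1}
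$$

In the notation of [1], $(q_0,q_1)=(q_{pp}^{(\mathrm I)},q_{pp}^{(\mathrm A)})$, $(d_0,d_1)=(1-q_{ps}^{(\mathrm I)},1-q_{ps}^{(\mathrm A)})$ and $p=p_{s,\mathrm{buf}}$.

### B. States and Transitions

A state is a pair $(t,b)$, where $t\in\{1,\dots,D\}$ is the index of the current PU attempt.

- If the PU message is unknown, $b\in\{0,\dots,t-1\}$ counts the buffered signals. These states form $\mathcal S_{\mathrm U}$.
- If it is known, which requires $t\ge2$, we write $b=\infty$. These states form $\mathcal S_{\mathrm K}$.

Each cycle starts in $o=(1,0)$. As in [1], every state is taken to be reachable under some policy. The expected number of SU bits recovered in one slot is

$$
r_a(t,b)=aT_{\mathrm U}+d_a\,bR_{\mathrm U}\quad(b<\infty),\qquad r_a(t,\infty)=aT_{\mathrm K}.
$$

Let $Z_a$ equal $\infty$ with probability $d_a$, equal $1$ with probability $ap$, and equal $0$ otherwise. The transition table of [1] then reduces to one rule. If $t<D$, the state moves to $(t+1,b+Z_a)$ with probability $q_a$. In all other cases the cycle ends and the state returns to $o$.

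For a function $f$ on the states, define the within-cycle transition operators

$$
(P_af)(t,b)=q_a\,\mathbb E f(t+1,b+Z_a)\quad(t<D),\qquad (P_af)(D,b)=0.
$$

## III. Policy Definition and Optimization Problem

A policy $\mu$ assigns a transmission probability $\mu(s)\in[0,1]$ to each state $s$. Since $o$ is visited at least once every $D$ slots, there is a unique stationary distribution $\pi_\mu$. Let $T(\mu)$ be the long-term SU throughput and $W(\mu)$ the long-term fraction of slots in which the SU transmits.

By the renewal-reward theorem, each of $\pi_\mu(s)$, $T(\mu)$ and $W(\mu)$ is an expected total over one cycle divided by the expected cycle length. A cycle visits each state at most once, so these numerators and the denominator are affine in each coordinate of $\mu$. In particular, all three quantities are continuous in $\mu$.

The SU power is proportional to $W(\mu)$, and the PU throughput is proportional to $1-q_0-(q_1-q_0)W(\mu)$. Constraints on the two therefore amount to one bound on $W(\mu)$, and the problem of [1] is

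$$
\max_\mu\ T(\mu)\quad\text{s.t.}\quad W(\mu)\le\epsilon_{\mathrm W}. \tag{2}
$$

**Definition 1.** Let $\mu^{(0)}$ equal $1$ on $\mathcal S_{\mathrm K}$ and $0$ on $\mathcal S_{\mathrm U}$, and let $\epsilon_{\mathrm{th}}=W(\mu^{(0)})$. The access rate regime is *low* if $\epsilon_{\mathrm W}\le\epsilon_{\mathrm{th}}$ and *high* otherwise.

## IV. Optimal Policy

### A. Low SU Access Rate Regime

The following bound is the one used for this regime in [1].

**Lemma 1.** *Every policy satisfies $T(\mu)\le T_{\mathrm K}W(\mu)$, with equality if $\mu=0$ on $\mathcal S_{\mathrm U}$.*

*Proof.* Attribute each recovered bit to the transmission that carried it. A transmission in $\mathcal S_{\mathrm K}$ earns $T_{\mathrm K}$ on average. A transmission in $\mathcal S_{\mathrm U}$ earns $T_{\mathrm U}$ on average at once. With probability $p$ it also leaves a buffered signal, which earns at most $R_{\mathrm U}$ later. The claim follows from (1). ∎

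In the low regime, continuity gives $\theta\in[0,1]$ with $W(\theta\mu^{(0)})=\epsilon_{\mathrm W}$. By Lemma 1, the policy $\theta\mu^{(0)}$ solves (2).

### B. High SU Access Rate Regime

**Definition 2** (Access efficiency [1]). Let $\tilde\mu$ be a policy with $\pi_{\tilde\mu}(s)>0$, and let $\mu_\upsilon=(1-\upsilon)\mu+\upsilon\tilde\mu$. The *efficiency* of state $s$ under $\mu$ is

$$
\eta_\mu(s)=\lim_{\upsilon\to0^+}\left.\frac{\partial T/\partial\mu(s)}{\partial W/\partial\mu(s)}\right|_{\mu_\upsilon}.
$$

The limit gives the ratio a meaning at states that $\mu$ never visits.

**Algorithm 1** ([1]).

1. Start from $\mu^{(0)}$ and $i=0$.
2. If $\mu^{(i)}$ has no idle state of positive efficiency, set $N=i$ and go to step 3. Otherwise, choose an idle state $s^{(i)}$ maximizing $\eta_{\mu^{(i)}}$. Obtain $\mu^{(i+1)}$ by setting the transmission probability at $s^{(i)}$ to $1$, increase $i$, and repeat.
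3. If $W(\mu^{(N)})\le\epsilon_{\mathrm W}$, return $\mu^*=\mu^{(N)}$. Otherwise, let $j=\max\{i:W(\mu^{(i)})\le\epsilon_{\mathrm W}\}$. Return $\mu^*=\theta\mu^{(j)}+(1-\theta)\mu^{(j+1)}$, where $\theta\in(0,1]$ solves $W(\mu^*)=\epsilon_{\mathrm W}$.

The weight $\theta$ exists and is unique. Indeed, $W$ along this segment is a nonconstant ratio of affine functions, hence strictly monotone, and $W(\mu^{(j)})\le\epsilon_{\mathrm W}<W(\mu^{(j+1)})$.

**Remark 1.** The listing in [1] labels the final policy $\mu^{(N-1)}$, although its $N$ also counts the activations. As in the proof given there, the policy meant is the last one generated. The algorithm also presupposes that the efficiencies it compares exist. App. B shows that they do whenever $q_1<1$, and discusses the boundary case $q_1=1$. The theorem itself places no restriction on $q_1$.

**Theorem 1** ([1, Theorem 1]). *In the high SU access rate regime, the policy returned by Algorithm 1 solves (2), however ties are broken.*

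*Proof.* See App. C. ∎

Thus an optimal policy always transmits when the PU message is known, and randomizes in at most one state.

## V. Conclusion

We have given a short proof that the greedy access algorithm of [1] is optimal. Within a cycle, transmitting and then idling leads to the same state distribution as idling and then transmitting. This makes the marginal access cost nonnegative, so a state activated by the algorithm remains worth activating as the price of access falls. The proof applies unchanged to a buffer limited to $B$ signals, since replacing finite values of $b+Z_a$ by $\min\{b+Z_a,B\}$ preserves both the commutation and Lemma 1.

## Appendix A

In this appendix, we put a price $\lambda$ on each transmission and compare policies through $L_\lambda(\mu)=T(\mu)-\lambda W(\mu)$. Products of functions on the states are pointwise.

Fix $\mu$ and $\lambda$. Let $h(s)$ be the expected sum of $r_a-\lambda a-L_\lambda(\mu)$ under $\mu$, from state $s$ to the end of the cycle. The renewal-reward formula gives $h(o)=0$. Moreover, $h$ is determined, backward in $t$, by

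$$
h=(1-\mu)Q_0+\mu Q_1,\qquad Q_a=r_a-\lambda a-L_\lambda(\mu)+P_ah. \tag{3}
$$

Define the *advantage of transmitting* as $\Delta_\mu^\lambda=Q_1-Q_0$. Then $Q_a=h+(a-\mu)\Delta_\mu^\lambda$, that is,

$$
(I-P_a)h=r_a-\lambda a-L_\lambda(\mu)-(a-\mu)\Delta^\lambda_\mu,\qquad a=0,1. \tag{4}
$$

All these quantities are affine in $\lambda$ and continuous in $\mu$. We write

$$
h=u_\mu-\lambda v_\mu,\qquad \Delta_\mu^\lambda=g_\mu-\lambda w_\mu,
$$

and call $w_\mu$ the *marginal access cost*.

**Lemma 2.** *Let $\mu,\nu$ be policies and $\lambda\in\mathbb R$.*

*(a) We have*

$$
L_\lambda(\nu)-L_\lambda(\mu)=\sum_s\pi_\nu(s)\,[\nu(s)-\mu(s)]\,\Delta_\mu^\lambda(s). \tag{5}
$$

*(b) If $\nu$ differs from $\mu$ only where $\Delta_\mu^\lambda=0$, then $\Delta_\nu^\lambda=\Delta_\mu^\lambda$.*

*(c) The efficiency $\eta_\mu(s)$ exists if $w_\mu(s)\ne0$. Whenever it exists, $\Delta_\mu^\lambda(s)=[\eta_\mu(s)-\lambda]\,w_\mu(s)$.*

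*Proof.* (a) Average (4) over the stationary state and action of $\nu$. Since $h(o)=0$, the value $(P_ah)(s)$ is the mean of $h$ at the next state. Hence the left side averages to zero, which gives (5).

(b) By (5), $L_\lambda(\nu)=L_\lambda(\mu)$. Also $Q_0=Q_1$ wherever the policies differ. So $h$ solves (3) for $\nu$ as well, with the same $Q_0$ and $Q_1$.

(c) In (5), let $\nu\to\mu$ along the coordinate $s$. This gives $\partial T/\partial\mu(s)=\pi_\mu(s)g_\mu(s)$ and $\partial W/\partial\mu(s)=\pi_\mu(s)w_\mu(s)$. Since $\pi_{\mu_\upsilon}(s)>0$, the ratio in Definition 2 equals $g_{\mu_\upsilon}(s)/w_{\mu_\upsilon}(s)$. By continuity, it converges if $w_\mu(s)\neq0$, and whenever it converges we have $g_\mu(s)=\eta_\mu(s)w_\mu(s)$. ∎

## Appendix B

In this appendix, we determine the sign of the marginal access cost.

**Lemma 3.** *Every policy satisfies $w_\mu\ge1-q_1\ge0$ in every state. In particular, $\Delta_\mu^\lambda$ is non-increasing in $\lambda$.*

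*Proof.* Take $Z_0$ and $Z_1$ independent. Both $(P_0P_1f)(t,b)$ and $(P_1P_0f)(t,b)$ equal

$$
q_0q_1\,\mathbb E f(t+2,\,b+Z_0+Z_1)
$$

if $t\le D-2$, and both vanish otherwise. So $P_0$ and $P_1$ commute.

Write $v=v_\mu$, $w=w_\mu$ and $W=W(\mu)$. The coefficients of $\lambda$ in (4) give

$$
(I-P_0)v=-W+\mu w,\qquad (I-P_1)v=1-W-(1-\mu)w. \tag{6}
$$

Apply $I-P_1$ to the first equation and $I-P_0$ to the second. The left sides become equal. Equating the right sides gives

$$
w=W\,(1-P_1\mathbf 1)+(1-W)(1-P_0\mathbf 1)+P_1(\mu w)+P_0\big((1-\mu)w\big). \tag{7}
$$

Since $P_a\mathbf 1\le q_1$, the first two terms sum to at least $1-q_1$. The last two vanish at $t=D$. For $t<D$, they combine values of $w$ at attempt $t+1$ with nonnegative weights. Backward induction on $t$ completes the proof. ∎

**Remark 2.** By Lemmas 2(c) and 3, all efficiencies exist when $q_1<1$. They also exist when $q_1=1$, provided that $q_0>0$ and $d_1>0$. In that case $w(D,b)=1$, and $w(t+1,\infty)$ has positive weight in (7), so $w>0$ by the same induction. App. C uses only $w_\mu\ge0$, so it also covers the remaining boundary cases whenever the algorithm is defined.

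## Appendix C

*Proof of Theorem 1.* Say that $\mu$ *fits* the price $\lambda$ if, for every $s\in\mathcal S_{\mathrm U}$,

$$
\mu(s)>0\ \Rightarrow\ \Delta_\mu^\lambda(s)\ge0,\qquad\quad \mu(s)<1\ \Rightarrow\ \Delta_\mu^\lambda(s)\le0.
$$

**Step 1: $\mu^*$ fits a price $\lambda\ge0$ such that $\lambda=0$ or $W(\mu^*)=\epsilon_{\mathrm W}$.**

Put $\eta_i=\eta_{\mu^{(i)}}(s^{(i)})>0$ for $i<N$, put $\eta_N=0$, and let $\lambda_i=\min\{\eta_0,\dots,\eta_i\}$. No idle state of $\mu^{(i)}$ has efficiency above $\eta_i$. Hence, by Lemmas 2(c) and 3,

$$
\Delta_{\mu^{(i)}}^{\eta_i}\le0\quad\text{at the idle states of }\mu^{(i)}. \tag{8}
$$

We show by induction that $\mu^{(i)}$ fits $\lambda_i$. For $i=0$ this is (8), because $\mu^{(0)}$ is idle throughout $\mathcal S_{\mathrm U}$.

Suppose that it holds for some $i<N$. The advantage of $\mu^{(i)}$ at $s^{(i)}$, at price $\lambda_i$, is at most $0$ because that state is idle. It also equals $(\eta_i-\lambda_i)\,w_{\mu^{(i)}}(s^{(i)})\ge0$. It is therefore zero, and Lemma 2(b) shows that

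$$
\text{every policy on the segment from }\mu^{(i)}\text{ to }\mu^{(i+1)}\text{ fits }\lambda_i. \tag{9}
$$

If $\lambda_{i+1}=\lambda_i$, the induction step is done. Otherwise $\lambda_{i+1}=\eta_{i+1}<\lambda_i$. By Lemma 3, lowering the price keeps the advantage of $\mu^{(i+1)}$ nonnegative at its active states in $\mathcal S_{\mathrm U}$, and (8) handles its idle states. So $\mu^{(i+1)}$ fits $\lambda_{i+1}$.

If the algorithm returns $\mu^{(N)}$, take $\lambda=\lambda_N=0$. Otherwise $W(\mu^*)=\epsilon_{\mathrm W}$, and by (9) we may take $\lambda=\lambda_j$.

**Step 2: $\lambda\le T_{\mathrm K}$.**

This is clear if $\lambda=0$, so assume $W(\mu^*)=\epsilon_{\mathrm W}$. The policies $\mu^{(0)}$ and $\mu^*$ agree on $\mathcal S_{\mathrm K}$, and $\mu^*$ fits $\lambda$. So every term of (5) is at most $0$ for $\mu=\mu^*$ and $\nu=\mu^{(0)}$. With Lemma 1, this gives

$$
(T_{\mathrm K}-\lambda)\,\epsilon_{\mathrm{th}}=L_\lambda(\mu^{(0)})\le L_\lambda(\mu^*)\le(T_{\mathrm K}-\lambda)\,\epsilon_{\mathrm W}.
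$$

The claim follows from $\epsilon_{\mathrm W}>\epsilon_{\mathrm{th}}$.

**Step 3: $\Delta_{\mu^*}^\lambda\ge0$ on $\mathcal S_{\mathrm K}$.**

By Step 2 and Lemma 3, it suffices to prove this at the price $T_{\mathrm K}$. At that price, $r_a-T_{\mathrm K}a=0$ on $\mathcal S_{\mathrm K}$, and $L_{T_{\mathrm K}}(\mu^*)\le0$ by Lemma 1. A cycle that enters $\mathcal S_{\mathrm K}$ stays there until it ends. Hence the function $h$ for $\mu^*$ and $T_{\mathrm K}$ is nonnegative on $\mathcal S_{\mathrm K}$. The advantage at $(t,\infty)$ is therefore $(q_1-q_0)\,h(t+1,\infty)\ge0$ for $t<D$, and it is $0$ for $t=D$.

**Step 4: $\mu^*$ is optimal.**

Let $\nu$ be any policy with $W(\nu)\le\epsilon_{\mathrm W}$, and apply (5) with $\mu=\mu^*$. The terms in $\mathcal S_{\mathrm U}$ are at most $0$ by Step 1. The terms in $\mathcal S_{\mathrm K}$, where $\mu^*=1$, are at most $0$ by Step 3. Thus

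$$
T(\nu)\le T(\mu^*)+\lambda\,[W(\nu)-W(\mu^*)]\le T(\mu^*),
$$

where the last inequality holds because either $\lambda=0$, or $\lambda>0$ and $W(\mu^*)=\epsilon_{\mathrm W}$. Since $\mu^*$ is feasible by construction, it solves (2). ∎
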